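\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[a4paper,centering]{geometry}
\usepackage[colorlinks,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\title{A short proof of global regularity for a slightly supercritical
  hyperdissipative Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
  We give a short, elementary proof of the global regularity theorem of
  Barbato, Morandin and Romito for slightly supercritical Navier--Stokes and
  Leray $\alpha$ systems, which settled a conjecture of Tao. The proof
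  consists of one weighted energy estimate, with an explicit weight built
  from the symbol of the dissipation.
\end{abstract}

\section{Introduction}

Fix $d\geq2$. We study periodic fields with zero mean on $[0,2\pi]^d$ that
solve
\begin{equation}\label{e:ns}
  \begin{cases}
    \partial_t u+(u\cdot\nabla)u+\nabla p+D_0^2u=0,\\
    \nabla\cdot u=0.
  \end{cases}
\end{equation}
Here $D_0$ is the Fourier multiplier with symbol $m\geq0$. All symbols in this
paper are even, so that real fields are mapped to real fields. The energy is
critical when $m(k)=|k|^{(d+2)/4}$, and global regularity is classical in that
case. Suppose that the dissipation is weakened to
\begin{equation}\label{e:m}
  m(k)\geq c\,\frac{|k|^{\frac{d+2}4}}{G(|k|)},
\end{equation}
with $c>0$ and $G$ positive and non--decreasing. Tao \cite{Tao} obtained
global regularity when $\int_1^\infty dr/(rG(r)^4)=\infty$, and conjectured
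that the fourth power can be replaced by a square. Barbato, Morandin and
Romito proved the conjecture in the following form.

\begin{theorem}[\cite{BMR}]\label{t:ns}
  Suppose that \eqref{e:m} holds, that $r^{-(d+2)/4}G(r)$ is non--increasing
  for large $r$, and that
  \[
    \int_1^\infty\frac{dr}{rG(r)^2}=\infty.
  \]
  Then every smooth, divergence free datum with zero mean generates a global
  smooth solution of \eqref{e:ns}.
\end{theorem}

They deduced it from a theorem on the Leray $\alpha$ system
\begin{equation}\label{e:leray}
  \begin{cases}
    \partial_t v+(u\cdot\nabla)v+\nabla p+D_1v=0,\\
    v=D_2u,\qquad\nabla\cdot v=0,
  \end{cases}
\end{equation}
where $u$ and $v$ have zero mean and the multipliers $D_1$, $D_2$ have symbols
$m_1,m_2\geq0$.

\begin{theorem}[\cite{BMR}]\label{t:leray}
  Let $\alpha,\beta\geq0$ and $c>0$ satisfy
  \begin{equation}\label{e:m2}
    \alpha+\beta\geq\frac{d+2}2,\qquad m_2(k)\geq c|k|^\beta.
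  \end{equation}
  Suppose that $m_1(k)\geq c|k|^\alpha/g(|k|)$, where $g$ is positive and
  non--decreasing on $[1,\infty)$, $r^{-\alpha}g(r)$ is non--increasing for
  large $r$, and
  \begin{equation}\label{e:g}
    \int_1^\infty\frac{dr}{rg(r)}=\infty.
  \end{equation}
  Then every smooth, divergence free datum with zero mean generates a global
  smooth solution of \eqref{e:leray}.
\end{theorem}

Theorem~\ref{t:ns} is the case $m_1=m^2$, $m_2=1$, $g=G^2$,
$\alpha=\frac{d+2}2$, $\beta=0$. The purpose of this paper is to give a short
proof of Theorem~\ref{t:leray}.

The function $g$ enters only through the non--decreasing sequence
\[
  \mu_0=0,\qquad\mu_n=\inf_{|k|\geq n}m_1(k)\quad(n\geq1).
\]
The hypotheses give $\mu_n\geq cn^\alpha/g(n)$ for large $n$, so \eqref{e:g}
and the integral test yield
\begin{equation}\label{e:mu}
  \sum_{n\geq1}\frac{\mu_n}{n^{1+\alpha}}=\infty.
\end{equation}
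We prove the theorem assuming only \eqref{e:m2} and \eqref{e:mu}, which is more
general (Remark~\ref{r:lacunary}). For $\alpha>0$ we also obtain explicit
Sobolev bounds that are uniform in time.

Earlier results on \eqref{e:leray}, under stronger hypotheses, are due to
Olson and Titi \cite{OT} and to Yamazaki \cite{Yam}. Cheskidov and Shvydkoy
\cite{CS} found another simple proof of Tao's result for $G=\log^{1/4}$. The
only proof of Theorems~\ref{t:ns} and~\ref{t:leray} known to us is the
original one, which grew out of the analysis of a dyadic model \cite{BMRd}
(see also the survey \cite{CDF}). It reduces the equation to a shell model,
derives a recursive inequality for the tails of energy and dissipation, and
solves that inequality by two inductions, the first along an adapted sequence
of shells.

We replace all these steps by a small data argument. For $\alpha>0$ and
$s$ large, set
\[
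  E=\sum_k\frac{|v_k|^2}{\omega(k)^2},\qquad
  \omega(k)=\sum_{n=1}^N\frac{\mu_n-\mu_{n-1}}{n^\alpha}
    \min\Bigl\{1,\frac{2n}{|k|}\Bigr\}^s.
\]
Two facts are needed. First, $E$ cannot increase while it is below a threshold
\emph{independent of $N$}. The reason is that the $n$th term of $\omega$ costs
a multiple of $\mu_n-\mu_{n-1}$ in the energy estimate, and only at
frequencies $|k|>n$, so the costs telescope to at most a multiple of $m_1(k)$.
Second, \eqref{e:mu} implies that $E(0)\to0$ as $N\to\infty$, for every smooth
datum. Since $\sqrt E$ is equivalent to the $H^s$ norm for each large $N$, this
bounds the solution.

The strategy is a Fourier space, $L^2$ analogue of the method of moduli of
continuity of Kiselev, Nazarov and Volberg \cite{KNV}. It is closest to the
version of Dabkowski, Kiselev, Silvestre and Vicol \cite{DKSV} for slightly
supercritical active scalars, where a family of preserved moduli is built from
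the dissipation and a divergent integral ensures that each datum obeys one of
them. Invariant regions for Galerkin approximations were used by Mattingly and
Sinai \cite{MS}, and the terms of $\omega$ have the shape of the multipliers
of the $I$--method \cite{CKSTT}. The cancellation in Lemma~\ref{l:identity} is
the classical one, also used in \cite[Section~2]{BMR}, and a dyadic form of
the coefficients $n^{-\alpha}(\mu_n-\mu_{n-1})$ appears in a summation by
parts in \cite[Section~4]{BMR}. No result from these papers is used below.

Section~\ref{s:inequality} contains the weighted energy inequality, and in
Section~\ref{s:closing} we choose the weight and close the estimate. The
routine passage to the limit in the Galerkin scheme is given in
Appendix~\ref{s:limit}.

\section{From the Fourier system to the weighted inequality}
  \label{s:inequality}

From now on we assume \eqref{e:m2} and \eqref{e:mu}. The frequencies
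$h,k,l,\xi,\eta$ range over $\Z^d\setminus\{0\}$, the dot product is bilinear,
and $\|v\|_s^2=\sum_k|k|^{2s}|v_k|^2$ is the squared norm of $H^s$.

\subsection{The Galerkin approximation}

Write $v=\sum_kv_ke^{ik\cdot x}$ and let $P_k$ be the orthogonal projection
onto $k^\perp$. System \eqref{e:leray} becomes
\begin{equation}\label{e:fourier}
  v_k'=-m_1(k)v_k-i\sum_{h+l=k}\frac{v_h\cdot l}{m_2(h)}\,P_kv_l,
  \qquad k\cdot v_k=0,\qquad v_{-k}=\overline{v_k}.
\end{equation}
By a global smooth solution we mean a solution of \eqref{e:fourier} that
belongs to $C([0,\infty);H^s)$ for every $s$. If $m_1$ grows at most
polynomially, so that $D_1$ acts on smooth functions, such a solution is
$C^\infty$ in $(t,x)$ (see Appendix~\ref{s:limit}).

Fix a smooth datum $v^0$. For $K\geq1$, the Galerkin approximation $v^K$ is
defined by setting $v_k=0$ for $|k|>K$ and solving \eqref{e:fourier} for
$|k|\leq K$, with $v_k(0)=v^0_k$. This is an ordinary differential equation in
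finite dimension. Until the appendix we write $v$ for $v^K$, and no constant
depends on $K$.

\begin{lemma}\label{l:identity}
  For every real radial function $w$,
  \begin{multline}\label{e:identity}
    \frac d{dt}\sum_kw(k)|v_k|^2+2\sum_km_1(k)w(k)|v_k|^2\\
    =2\sum_{\substack{h+k+l=0\\|l|<|k|}}\bigl(w(k)-w(l)\bigr)
      \frac{\im\{(v_h\cdot l)(v_k\cdot v_l)\}}{m_2(h)}.
  \end{multline}
\end{lemma}
\begin{proof}
  We have $\frac d{dt}|v_k|^2=2\re(v_k'\cdot v_{-k})$ and
  $P_kv_l\cdot v_{-k}=v_l\cdot v_{-k}$. After changing $k$ to $-k$, the
  left--hand side is therefore
  \[
    2\sum_{h+k+l=0}w(k)\frac{\im\{(v_h\cdot l)(v_k\cdot v_l)\}}{m_2(h)}.
  \]
  Since $v_h\cdot(k+l)=-v_h\cdot h=0$, the fraction changes sign when $k$ and
  $l$ are exchanged. Pair each term with the exchanged one; the pairs with
  $|k|=|l|$ cancel.
\end{proof}

The choice $w=1$ gives $\|v(t)\|_0\leq\|v^0\|_0$, so the approximations exist
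for all times. By Proposition~\ref{p:limit}, Theorem~\ref{t:leray} reduces to
the following a priori bound.

\begin{theorem}\label{t:apriori}
  For every $s>\max\{1,\alpha\}$ and $T>0$,
  \[
    \sup_{K\geq1}\,\sup_{t\in[0,T]}\|v^K(t)\|_s<\infty.
  \]
\end{theorem}

\subsection{The weighted energy}

Fix $s>\max\{1,\alpha\}$ and numbers $c_1,\dots,c_N\geq0$ with
$S_N=\sum_{n=1}^Nc_n>0$. Define
\[
  \psi_n(k)=\min\Bigl\{1,\frac{2n}{|k|}\Bigr\}^s,\quad
  \omega=\sum_{n=1}^Nc_n\psi_n,\quad
  a_k=\frac{|v_k|}{\omega(k)},\quad
  E=\sum_ka_k^2.
\]
As functions of $|k|$,
\begin{equation}\label{e:monotone}
  \psi_n(k)\text{ is non--increasing},\qquad
  |k|^s\psi_n(k)\text{ is non--decreasing},
\end{equation}
and the same holds for every combination of the $\psi_n$ with non--negative
coefficients. Moreover $1\leq|k|^s\psi_n(k)\leq(2N)^s$ for $n\leq N$, whence
\begin{equation}\label{e:equivalence}
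  (2N)^{-s}\|v\|_s\leq S_N\sqrt E\leq\|v\|_s.
\end{equation}

\begin{proposition}\label{p:inequality}
  With $C_1=2^{s+4}s/c$,
  \begin{equation}\label{e:inequality}
    E'+2\sum_km_1(k)a_k^2
    \leq C_1\sum_{n=1}^Nc_n
      \Bigl(\sum_\xi|\xi|^{1-\beta}\psi_n(\xi)a_\xi\Bigr)
      \sum_{|k|>n}a_k^2.
  \end{equation}
\end{proposition}

The proof rests on a pointwise bound for a single triad of frequencies.

\begin{lemma}\label{l:triad}
  Let $h+k+l=0$ and $|l|<|k|$. Relabel $h,l$ as $\xi,\eta$ in such a way that
  $|\xi|\leq|\eta|$. Then $\frac12|k|\leq|\eta|\leq2|k|$ and
  \begin{equation}\label{e:triad}
    \frac{\omega(l)-\omega(k)}{\omega(k)}\,\omega(h)\,\frac{|l|}{|h|^\beta}
    \leq2^{s+1}s\,|\xi|^{1-\beta}\sum_{n:\,2n<|k|}c_n\psi_n(\xi).
  \end{equation}
\end{lemma}
\begin{proof}
  The bounds on $|\eta|$ follow from the triangle inequality. Put
  \[
    \theta=\sum_{n:\,2n<|k|}c_n\psi_n,\qquad A=\sum_{n:\,2n\geq|k|}c_n,
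  \]
  so that $\omega=\theta+A$ on the closed ball of radius $|k|$. By
  \eqref{e:monotone} and the inequality $1-x^s\leq s(1-x)$ on $[0,1]$,
  \[
    \omega(l)-\omega(k)=\theta(l)-\theta(k)
    \leq\Bigl(1-\frac{|l|^s}{|k|^s}\Bigr)\theta(l)
    \leq s\,\frac{|h|}{|k|}\,\theta(l).
  \]
  Hence the left--hand side of \eqref{e:triad} is at most
  \[
    s\cdot\frac{|h||l|}{|k||h|^\beta}\cdot\frac{\theta(l)\omega(h)}{\omega(k)}.
  \]
  The first fraction is at most $2|\xi|^{1-\beta}$, because
  $|h||l|=|\xi||\eta|\leq2|\xi||k|$ and $|h|\geq|\xi|$. For the second, note
  that
  \[
    \theta(l)\omega(h)\leq\theta(\xi)\omega(\eta).
  \]
  Indeed, this is an equality if $(\xi,\eta)=(l,h)$. Otherwise
  $|h|\leq|l|<|k|$, and the right--hand side minus the left--hand side is
  $A(\theta(h)-\theta(l))\geq0$. Finally, \eqref{e:monotone} and
  $|\eta|\geq\frac12|k|$ give $\omega(\eta)\leq2^s\omega(k)$, so the second
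  fraction is at most $2^s\theta(\xi)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:inequality}]
  Take $w=\omega^{-2}$ in Lemma~\ref{l:identity}. If $|l|<|k|$ then
  $\omega(k)\leq\omega(l)$, and so
  \[
    0\leq\bigl(w(k)-w(l)\bigr)\omega(k)\omega(l)
    \leq2\,\frac{\omega(l)-\omega(k)}{\omega(k)}.
  \]
  By \eqref{e:m2}, the right--hand side of \eqref{e:identity} is thus at most
  \[
    \frac4c\sum_{\substack{h+k+l=0\\|l|<|k|}}
    \frac{\omega(l)-\omega(k)}{\omega(k)}\,\omega(h)\,\frac{|l|}{|h|^\beta}
    \,a_ha_ka_l.
  \]
  Apply Lemma~\ref{l:triad}. Each triple $(\xi,\eta,k)$ comes from at most two
  triples $(h,l,k)$, and $2n<|k|$ forces both $|k|>n$ and $|\eta|>n$. We obtain
  the bound
  \[
    C_1\sum_{n=1}^Nc_n\sum_\xi|\xi|^{1-\beta}\psi_n(\xi)a_\xi
    \sum_{\substack{k+\eta=-\xi\\|k|,|\eta|>n}}a_ka_\eta.
  \]
  By the Cauchy--Schwarz inequality, the innermost sum is at most
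  $\sum_{|k|>n}a_k^2$.
\end{proof}

\section{Closing the inequality}\label{s:closing}

We now prove Theorem~\ref{t:apriori}. The main case is $\alpha>0$, and there we
choose
\begin{equation}\label{e:cn}
  c_n=\frac{\mu_n-\mu_{n-1}}{n^\alpha}\geq0.
\end{equation}

\begin{proposition}\label{p:small}
  Let $\alpha>0$ and let $c_n$ be given by \eqref{e:cn}. There is
  $C_\star=C_\star(d,\alpha,s,c)$ such that, if $S_N>C_\star\|v^0\|_s$, then
  $E$ is non--increasing and
  \begin{equation}\label{e:bound}
    \|v(t)\|_s\leq(2N)^s\|v^0\|_s,\qquad t\geq0.
  \end{equation}
\end{proposition}
\begin{proof}
  By \eqref{e:m2} we have $2-2\beta\leq2\alpha-d$. Since $0<\alpha<s$,
  \[
    \sum_\xi|\xi|^{2-2\beta}\psi_n(\xi)^2
    \leq\sum_{|\xi|\leq2n}|\xi|^{2\alpha-d}
      +(2n)^{2s}\sum_{|\xi|>2n}|\xi|^{2\alpha-2s-d}
    \leq C_2^2n^{2\alpha},
  \]
  with $C_2=C_2(d,\alpha,s)$. By Cauchy--Schwarz, the sum over $\xi$ in
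  \eqref{e:inequality} is at most $C_2n^\alpha\sqrt E$. What remains
  telescopes:
  \[
    \sum_{n=1}^Nc_nn^\alpha\sum_{|k|>n}a_k^2
    =\sum_ka_k^2\sum_{\substack{1\leq n\leq N\\n<|k|}}(\mu_n-\mu_{n-1})
    \leq\sum_km_1(k)a_k^2.
  \]
  With $C_\star=C_1C_2$ we have proved
  \[
    E'\leq\bigl(C_\star\sqrt E-2\bigr)\sum_km_1(k)a_k^2.
  \]
  By \eqref{e:equivalence} and the hypothesis, $C_\star\sqrt{E(0)}<1$. As $E$
  cannot increase while $C_\star\sqrt E\leq2$, it is non--increasing for all
  times. Now \eqref{e:bound} follows from \eqref{e:equivalence}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:apriori}]
  Let $\alpha>0$. Summation by parts and \eqref{e:mu} give
  \[
    S_N\geq\sum_{n=1}^N\mu_n\Bigl(\frac1{n^\alpha}-\frac1{(n+1)^\alpha}\Bigr)
    \geq\frac\alpha{2^{1+\alpha}}\sum_{n=1}^N\frac{\mu_n}{n^{1+\alpha}}
    \longrightarrow\infty.
  \]
  Hence Proposition~\ref{p:small} applies for some $N$ independent of $K$.

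  If $\alpha=0$ the dissipation is not needed, and the logarithmic argument of
  Brezis and Gallouet \cite{BG} suffices. Take $N=1$ and $c_1=1$ in
  \eqref{e:inequality}. Then $\psi_1(\xi)a_\xi=|v_\xi|$ and
  $1-\beta\leq-\frac d2$, so
  \[
    E'\leq C_1E\sum_\xi|\xi|^{-d/2}|v_\xi|
    \leq CE\bigl(\|v\|_0\sqrt{\log R}+R^{-s}\|v\|_s\bigr)
  \]
  for every $R\geq2$, by Cauchy--Schwarz on $|\xi|\leq R$ and on $|\xi|>R$.
  Choose $R=e+E$. Since $\|v\|_s\leq2^s\sqrt E$ and $\|v\|_0\leq\|v^0\|_0$, we
  get
  \[
    E'\leq C(1+\|v^0\|_0)\,E\log(e+E).
  \]
  Gronwall's lemma, applied to $\log(e+E)$, bounds $E$ on $[0,T]$, and
  \eqref{e:equivalence} concludes the proof.
\end{proof}

\begin{remark}\label{r:lacunary}
  For $\alpha>0$, condition \eqref{e:mu} allows dissipation that is critical
  only near a very sparse sequence of scales. Let $R_j=2^{2^j}$ and
  $m_1(k)=R_j^\alpha$ for $R_j\leq|k|<R_{j+1}$. Each range $R_j\leq n<R_{j+1}$
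  contributes at least $(1-2^{-\alpha})/\alpha$ to the series \eqref{e:mu},
  which therefore diverges. On the other hand, a non--decreasing $g$ with
  $m_1(k)\geq c|k|^\alpha/g(|k|)$ satisfies $g(R_{j+1}-1)\gtrsim R_j^\alpha$.
  Hence $g(r)\gtrsim r^{\alpha/4}$ for large $r$, and \eqref{e:g} fails.
\end{remark}

\begin{remark}
  The proof also applies on $\R^d$, for data in $\bigcap_sH^s$, if $m_1$ is
  locally bounded and $m_2(k)\geq c\langle k\rangle^\beta$, where
  $\langle k\rangle=\max\{1,|k|\}$. This includes \eqref{e:ns}. Sums over
  frequencies become integrals, and the truncated system is an ordinary
  differential equation in $L^2$. One writes $\langle k\rangle^s$ for $|k|^s$
  in the Sobolev norms and in the line before \eqref{e:equivalence}, and
  $\langle h\rangle^\beta$, $\langle\xi\rangle^{1-\beta}$ for $|h|^\beta$,
  $|\xi|^{1-\beta}$ in \eqref{e:inequality}, \eqref{e:triad} and the estimates
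  that follow from them.
\end{remark}

\appendix
\section{Existence and uniqueness}\label{s:limit}

\begin{proposition}\label{p:limit}
  Suppose that the Galerkin approximations are bounded in $C([0,T];H^s)$,
  uniformly in $K$, for every $T>0$ and all large $s$. Then they converge in
  each of these spaces to a global smooth solution with datum $v^0$, and this
  solution is unique.
\end{proposition}
\begin{proof}
  Let $B(v,z)$ be the Leray projection of $(D_2^{-1}v\cdot\nabla)z$. The symbol
  $1/m_2$ is bounded, so for smooth divergence free fields and $s>\frac d2$,
  \begin{gather*}
    \langle B(v,z),z\rangle_{L^2}=0,\\
    \|B(v,z)\|_0\leq C\|v\|_0\|z\|_{s+1},\qquad
    \|B(v,z)\|_s\leq C\|v\|_s\|z\|_{s+1}.
  \end{gather*}
  The approximations solve $\partial_tv^K+D_1v^K+B(v^K,v^K)=f^K$, where $f^K$
  is the part of $B(v^K,v^K)$ with frequencies $|k|>K$. By the uniform bounds,
  $\|f^K\|_0\leq C_T/K$ on $[0,T]$. For $L>K$, the difference $z=v^K-v^L$
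  satisfies
  \[
    \partial_tz+D_1z+B(z,v^K)+B(v^L,z)=f^K-f^L.
  \]
  Testing with $z$ and using $m_1\geq0$, we find
  \[
    \frac d{dt}\|z\|_0^2\leq C_T\bigl(\|z\|_0^2+K^{-2}\bigr),\qquad
    \|z(0)\|_0\leq K^{-1}\|v^0\|_1.
  \]
  Thus $(v^K)$ is a Cauchy sequence in $C([0,T];H^0)$. Since
  $\|z\|_s^2\leq\|z\|_0\|z\|_{2s}$, it is a Cauchy sequence in $C([0,T];H^s)$
  for every $s$. We may therefore pass to the limit in the integral form of
  \eqref{e:fourier}, for each $k$.

  If $z$ is the difference of two smooth solutions with the same datum, the
  same computation, carried out on each mode and then summed, gives
  $\|z(t)\|_0^2\leq C_T\int_0^t\|z\|_0^2$. Hence $z=0$.
\end{proof}

The pressure is recovered from $\nabla p=B(v,v)-(u\cdot\nabla)v$, with
$u=D_2^{-1}v$. If $m_1$ grows at most polynomially, then
$\partial_tv=-D_1v-B(v,v)$ is continuous with values in every $H^s$.
Differentiating this identity repeatedly shows that $v$, $u$ and $p$ are
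$C^\infty$ in $(t,x)$.

\end{document}
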